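\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bt}{\widetilde B}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Strong positivity in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the strong positivity conjecture for skew-symmetric cluster algebras of rank three, classical or quantum, with invertible frozen variables. The new case is the mutation-cyclic one, in which the cluster algebra is smaller than its upper cluster algebra.
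\end{abstract}
\maketitle

\section{Introduction}

Fomin and Zelevinsky designed cluster algebras to model dual canonical
bases \cite{FZ}. The strong positivity conjecture expresses this aim:
every cluster algebra $\cA$ should have a basis that contains the
cluster monomials and has nonnegative structure constants. See
\cite{Fomin}, and \cite{DM} for the quantum version. It implies
Laurent positivity, which for skew-symmetric algebras is a theorem of
Lee and Schiffler \cite{LS} and, in the quantum case, of Davison
\cite{Davison}.

Sherman and Zelevinsky found such bases in finite and affine types of
rank two \cite{SZ}, and Kimura and Qin found them for acyclic quivers
\cite{KQ}. Gross, Hacking, Keel and Kontsevich constructed theta
functions with nonnegative structure constants
\cite[Theorem~0.3]{GHKK}. Davison and Mandel quantized this
construction in the skew-symmetric case
\cite[Theorems~1.1 and~1.2]{DM}.

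The polynomial theta functions span an algebra between $\cA$ and the
upper cluster algebra $\mathcal U$. This yields the conjecture in many
cases where $\cA=\mathcal U$. For a quiver with three vertices that is
not mutation equivalent to an acyclic one, however,
$\cA\ne\mathcal U$ \cite{LLM}, and $\cA$ is not finitely generated
\cite[Theorem~1.24]{BFZ}. To our knowledge, no basis of $\cA$ itself
has been constructed for this class of quivers.

Let $\bt$ be an integer $m\times3$ exchange matrix with skew-symmetric
principal part. In the classical case put $R=\Z$ and $R_+=\N$, with no
further assumption on $\bt$. In the quantum case put
$R=\Z[q^{\pm1/2}]$ and $R_+=\N[q^{\pm1/2}]$, and fix a form $\Lambda$
as in \cite{BZ} with $\bt^T\Lambda=(dI\ \ 0)$, $d>0$. Every compatible
form has this shape when the quiver is connected. The $R$-algebra $\cA$
is generated by the cluster variables and the Laurent monomials in the
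frozen variables. Write $M_W(h)$, $h\in\Z^m$, for the normalized
Laurent monomials of a seed $W$. Those with $h_1,h_2,h_3\ge0$ are the
cluster monomials.

\begin{theorem}\label{thm:A}
Every skew-symmetric classical or quantum cluster algebra $\cA$ of rank
three has an $R$-basis that contains all cluster monomials and has
structure constants in $R_+$.
\end{theorem}

The theorem also answers, in rank three, the specialization question of
Gei\ss, Leclerc and Schr\"oer \cite{GLS}. The known answers assume that
$\cA$ contains all polynomial theta functions; see \cite[Section~1.3]{DM}.

\begin{corollary}\label{cor:flat}
In the quantum case, $\cA/(q^{1/2}-1)\cA$ is the classical cluster
algebra of $\bt$.
\end{corollary}

Our starting point is the method by which Tang proves quantum Laurent
positivity in rank three \cite{Tang}. A tropical support inequality
splits an element into positive parts in three adjacent seeds;
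decompositions of this kind go back to \cite{LS3}. We apply the method
to the theta functions of the rank-two algebras obtained by freezing
one cluster variable. This expands every product of cluster variables
positively in cluster monomials and rank-two theta functions. The
companion manuscript used in \cite{Tang} is not needed.

It remains to show that each term of the expansion lies in $\cA$, which
is not automatic. For the three-cycle with triple arrows, the theta
function $\theta=(x_1^3+x_2^3+x_3^3)/(x_1x_2)$ is not in $\cA$ for
degree reasons, although $x_3^3\theta$ is. We introduce a tropical
depth and show that terms of large depth lie in $\cA$. A second support
inequality then shows that at most one term of a product can lie
outside $\cA$. Since the product lies in $\cA$, none does. The
estimates in this step use skew-symmetry, and we make no claim about
other skew-symmetrizable matrices or about higher rank.

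\medskip
\noindent\textbf{Use of generative AI.}
This paper was written by an AI system. It has not been refereed.

\section{Seeds, rank-two bases and tropical points}
\label{sec:prelim}

\subsection{The mutation-acyclic case}
\leavevmode\par
We first dispose of the case that is already known.

Suppose the principal part is acyclic. If $\bt$ has full rank, then
$\cA=\mathcal U$ by \cite[Section~1]{BFZ} and \cite[Section~7]{BZ}.
Theorem~\ref{thm:A} and Corollary~\ref{cor:flat} then follow from
\cite[Proposition~0.14]{GHKK} and \cite[Section~1]{DM}. For a general
classical $\bt$, add frozen rows to obtain full rank and then set the
new variables equal to $1$. The standard monomials form a basis over
the frozen ring before and after this operation
\cite[Theorems~1.16 and~1.20]{BFZ}, so the theta basis descends to a
basis of $\cA$.

From now on every quiver in the mutation class is a directed
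three-cycle.

\subsection{Triangles and Laurent expansions}
\leavevmode\par
We describe the cluster pattern as a tree of triangles.

Regard each seed as a triangle whose \emph{vertices} are its cluster
variables, and glue adjacent seeds along their common edge. An edge $UV$
is \emph{opposite} to $K$ if $UVK$ is a triangle. In that case let
$w_K$ be the number of arrows between $U$ and $V$; it depends only on
the vertex $K$. If the mutation $W[K]$ of $W=UVK$ replaces $K$ by $K'$,
then
\begin{equation}\label{eq:exchange}
 KK'=U^{w_V}+V^{w_U},\qquad w_K+w_{K'}=w_Uw_V,
\end{equation}
where frozen monomials and powers of $q^{1/2}$ are suppressed. Thus $w$
is a grading, with frozen variables in degree zero. By
\cite[Theorem~1.2]{BBH}, all $w_K\ge2$, and the mutation invariant
\[
 C=w_U^2+w_V^2+w_K^2-w_Uw_Vw_K
\]
is at most $4$. For $r\ge2$ let $\lambda(r)\ge1$ solve
$\lambda+\lambda^{-1}=r$.

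Fix a triangle of least total degree, the \emph{root}. It satisfies
$w_K\le w_Uw_V/2$ for each ordering of its vertices. Any other vertex
$N$ is created, on the path from the root, in a triangle $NAB$. We call
$A,B$ its \emph{parents}. Induction using \eqref{eq:exchange} gives
\begin{equation}\label{eq:degrees}
 w_N\ge w_Aw_B/2\ge\max(w_A,w_B).
\end{equation}
The parents of a root vertex are the other two root vertices. If degree
$2$ occurs, the root has degrees $(2,e,e)$. Unless another reference
point is named, \emph{beyond} an edge means on the side away from the
root.

An \emph{exponent} will always mean the mutable part of an exponent
vector, so $\supp_Wf\subset\Z^3$. An element is \emph{positive in $W$}
if its Laurent coefficients lie in $R_+$. \emph{Specialization} sets
$q^{1/2}$ and all frozen variables equal to $1$; it preserves the
support of a positive element. Two elements are \emph{associates} if
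they differ by a frozen monomial and a power of $q^{1/2}$.

If $f$ is Laurent in $W$ and $W[K]$, its part of degree $j$ in $K$
equals its part of degree $-j$ in $K'$; see the proof of
\cite[Lemma~3.2]{Tang}. For $j\ge0$, the exchange relation turns a
monomial of $W$ with exponent $(h_U,h_V,j)$ into a positive element of
$W[K]$ with support
\begin{equation}\label{eq:substitution}
 \{(h_U+iw_V,\ h_V+(j-i)w_U,\ -j):0\le i\le j\}.
\end{equation}

\subsection{Rank-two theta bases}
\leavevmode\par
We state the rank-two results on which the proof depends.

For a vertex $t$, list its neighbours in order as $u_n$, $n\in\Z$. Put
\[
 r=w_t,\qquad\lambda=\lambda(r),\qquad d_n=w_{u_n},\qquad
 W_n=u_nu_{n+1}t.
\]
In the coordinates of $W_1$ put $y_1=(r,0,-d_1)$ and $y_2=(0,r,-d_2)$.

\begin{lemma}\label{lem:theta}
The algebra of elements that are Laurent in all $W_n$ has an $R$-basis
$\Theta_t$ with the following properties.
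\begin{enumerate}
\item[(a)] Its elements are positive in every $W_n$, and its structure
constants lie in $R_+$. Up to powers of $q^{1/2}$, it is stable under
multiplication by $t^{\pm1}$ and by frozen monomials. At $q^{1/2}=1$
the quantum basis becomes the classical one.
\item[(b)] It contains the monomials of $W_n$ with nonnegative $u_n$
and $u_{n+1}$ exponents, called its \emph{real} elements. Such a
monomial occurs in the $W_n$-expansion of no other element of $\Theta_t$.
\item[(c)] It is indexed by $h\in\Z^m$. If $h$ has mutable part
$\bar h=(-a_1,-a_2,h_t)$, the element with index $h$ is $M_{W_1}(h)$
plus terms with exponents $\bar h+iy_1+jy_2$, $0\ne(i,j)\in\N^2$. We
call $\bar h$ its \emph{corner} and $(a_1,a_2)$ its denominator vector.
\item[(d)] An element is not real exactly when $a_1,a_2>0$,
$a_1\le\lambda a_2$ and $a_2\le\lambda a_1$. It is then called
\emph{imaginary}, and its terms satisfy $i/a_2+j/a_1\le1$.
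\end{enumerate}
\end{lemma}

Here $\Theta_t$ is the theta basis of the acyclic full-rank pattern
obtained by freezing $t$, and (a) is contained in
\cite[Theorem~0.3 and Proposition~0.14]{GHKK} and
\cite[Theorems~1.1 and~1.2]{DM}. It specializes to the greedy basis
\cite[Theorem~1.1]{CGM}. By positivity, (b)--(d) therefore follow from
\cite[Section~1 and Proposition~4.1]{LLZ}. The numbering of the
neighbours is arbitrary, so (c) and (d) apply in any $W_n$.

\subsection{Tropical points and leading exponents}
\leavevmode\par
We record how leading exponents change along a mutation path.

A \emph{tropical point} is a real function $\xi$ on the vertices with
\[
 \xi(K)+\xi(K')=\min\bigl(w_V\xi(U),\,w_U\xi(V)\bigr)
\]
for every exchange. Its values on one triangle can be prescribed
freely. It defines a linear form on the exponents of each triangle. For
$f$ positive in $W$, let $\xi(f)$ be the minimum of this form on
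$\supp_Wf$. By \eqref{eq:substitution}, this number is constant along
any path of seeds in which $f$ is positive. The function $\xi+\tau w$
is again a tropical point for $\tau\in\R$. The least exponent of a
vertex $z$ is given by the tropical point $\ord_z$, which equals $1$ at
$z$ and $0$ at its neighbours.

A \emph{development} of $\xi$ is a translation invariant total order on
the exponents of a base triangle that refines the order given by $\xi$.
Let $g(f)$ be the least exponent of $f$. The \emph{pivot} of an edge,
and the \emph{apex} of a triangle, is its vertex $U$ with least
$g(U)/w_U$. If $U$ is the pivot of $UV$, then
\[
 g(K)+g(K')=w_Vg(U).
\]
The \emph{wall} and the \emph{gap} of this edge are
\[
 y_{UV}=w_Ug(V)-w_Vg(U)>0,\qquad
 \Delta_{UV}=\xi(y_{UV})=w_U\xi(V)-w_V\xi(U)\ge0.
\]
The vectors $g(F)$, $F\in W$, form a basis of $\Z^3$ for every $W$. If
$f$ is Laurent in all seeds, the coordinates of $g(f)$ in this basis
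form an exponent of $f$ in $W$, the least one, by
\eqref{eq:substitution}.

Let $NJK$ have apex $N$. The mutation replacing $K$ is called
\emph{forward}. Direct substitution shows that $K'$ is the new apex and
\begin{equation}\label{eq:walls}
 y_{K'N}=y_{NK},\qquad w_Ny_{K'J}=w_{K'}y_{NJ}+w_Jy_{NK}.
\end{equation}
So a reduced path that starts forward stays forward. The mutation
replacing $N$ is the inverse of a forward mutation, and its new apex is
the pivot of $JK$.

We apply this to $\ord_z$. Along a reduced path that starts by
replacing $z$, each new vertex has strictly smaller ratio $\ord_z/w$
than the other two vertices of its triangle, and this ratio is
negative. This is the monotonicity used in
\cite[Proposition~4.1]{Tang}.

\begin{lemma}\label{lem:walls}
Fix a development.
\begin{enumerate}
\item[(a)] In the base triangle, every exponent of a vertex $F$ is
$g(F)$ plus a sum, with repetitions allowed, of walls of edges crossed
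on the way to $F$. The coefficient at $g(F)$ specializes to $1$.
\item[(b)] Let $NJK$ have apex $N$, and suppose that crossing $NJ$
leads away from the root. Every edge beyond $NJ$ has its later endpoint
as pivot. Either its gap is at least $\Delta_{NJ}$, or it is opposite
to $J$ and has wall $y_{NK}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The walls crossed are positive and finite in number, so power series in
them form a ring. By \eqref{eq:exchange} and induction, each
specialized vertex on the path is its leading monomial times such a
series with constant term $1$. Since $F$ is positive
\cite{LS,Davison}, this proves (a).

For (b), let $N=N_0,N_1,\ldots$ be the successive neighbours of $J$. By
\eqref{eq:walls}, we have $y_{N_{i+1}N_i}=y_{NK}$ and
$w_{N_i}\Delta_{N_{i+1}J}\ge w_{N_{i+1}}\Delta_{N_iJ}$. Thus the gaps
$\Delta_{N_iJ}$ do not decrease. If $J$ is replaced in $N_{i+1}N_iJ$,
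both edges at the new apex have gap at least $\Delta_{N_iJ}$. By
\eqref{eq:walls} and \eqref{eq:degrees}, a lower bound for both edges
at the apex persists.
\end{proof}

\section{Local elements and three-seed expansions}
\label{sec:local}

We extend the support separation and the decomposition of \cite{Tang}
from cluster variables to rank-two theta functions. An element
$\theta\in\Theta_t$ is \emph{local at $t$} if its degree is nonnegative
and $\ord_t\theta\ge0$. A cluster monomial is local at each vertex of
its triangle. All other local elements are imaginary.

\begin{lemma}\label{lem:glue}
Let $f$ be positive in $W=NAB$, $W[A]$ and $W[B]$. Suppose no
$h\in\supp_Wf$ has both $h_A<0$ and $h_B<0$. Then $f$ is an
$R_+$-combination of real elements of $\Theta_N$.
\end{lemma}
\begin{proof}
Split $f$ into its part with $h_A<0$, its part with $h_B<0$, and the
remainder. The remainder has the required form. The first part is the
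part of positive degree in $A'$, so it is positive in $W[A]$. By
\eqref{eq:substitution}, each $B$ exponent that it has in $W[A]$ also
occurs in $W$, and is therefore nonnegative. The second part is
symmetric.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\theta$ be local at $t$. For every $N\ne t$, it is an
$R_+$-combination of real elements of $\Theta_N$. In particular, it is
positive in every seed. If $\supp_W\theta$ meets $\N^3$, then $\theta$
is a cluster monomial of $W$.
\end{proposition}
\begin{proof}
The $t$ exponents of $\theta$ are nonnegative, so $\theta$ is positive
in $W_n[t]$. Lemma~\ref{lem:glue} in $W_n$ proves the assertion for
$N=u_n$.

Any other $N$ is created in a triangle $W=NAB$ on a reduced path that
starts by replacing $t$. By induction the assertion holds for the
earlier vertices. Hence $\theta$ is positive along the path and in
$W[A]$ and $W[B]$. Put $\tau=-\ord_t(N)/w_N>0$. The tropical point
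$\eta=\ord_t+\tau w$ vanishes at $N$ and is positive at $A$ and $B$.
Since $\eta(\theta)\ge0$, every $h\in\supp_W\theta$ satisfies
\[
 \eta(A)h_A+\eta(B)h_B\ge0.
\]
Lemma~\ref{lem:glue} applies.

Suppose also that $h\in\N^3$. We have $\ord_t(h)\ge0$, while
$\ord_t(N)<0$ and $\ord_t(A),\ord_t(B)\le0$. Thus $h_N=0$, and the
same monomial occurs in the preceding seed. Continuing, we find it in
some $W_n$, and Lemma~\ref{lem:theta}(b) shows that it equals $\theta$.
\end{proof}

Let $f$ be Laurent in all seeds. For $\theta$ imaginary and local at
$t$, let $c_\theta(f)$ be its coefficient in the $\Theta_t$-expansion
of $f$. For a cluster monomial $\theta$ of $W$, let $c_\theta(f)$ be
its Laurent coefficient in $W$. By Lemma~\ref{lem:theta}(b), this is
also its $\Theta_t$-coefficient for $t\in W$. It does not depend on
$W$: the possible triangles are those containing every $K$ with
$\ord_K\theta>0$, they form a subtree, and mutation preserves the part
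of degree zero in the mutated variable. Proposition~\ref{prop:local}
gives
\begin{equation}\label{eq:dual}
 c_\theta(\theta')=\delta_{\theta\theta'}
 \qquad\text{for all local }\theta,\theta'.
\end{equation}
For two cluster monomials this is the proper Laurent monomial property
of \cite{CL}.

\begin{lemma}\label{lem:distinct}
In a development of $\ord_s$, two local elements with the same leading
exponent are associates, unless both are imaginary at $s$.
\end{lemma}
\begin{proof}
If one is a cluster monomial, apply Proposition~\ref{prop:local}.
Suppose they are imaginary at different vertices $t$ and $t'$. The
leading exponent of the second is that of a real element of $\Theta_t$,
and Lemma~\ref{lem:theta}(b) excludes this for the first. Finally,
suppose both are imaginary at $t\ne s$. The vertex $t$ is the pivot of
some edge, hence the apex of some triangle. In that triangle
$y_1,y_2>0$, so the leading exponents are the corners. Apply
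Lemma~\ref{lem:theta}(c).
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $f$ be Laurent in all seeds and homogeneous of nonnegative degree.
Suppose no $\Theta_t$-expansion of $f$ has an imaginary term and no
$\supp_Wf$ meets $\N^3$. Then $f=0$.
\end{lemma}
\begin{proof}
Suppose $f\ne0$. Fix a vertex $s$ with neighbours $v_n$ and a
development of $\ord_s$, and put $g=g(f)$. In this proof, beyond means
away from $s$. By Lemma~\ref{lem:theta}(b), real elements of $\Theta_t$
that are not associates have distinct leading exponents. So for every
$t$ there is a triangle $T(t)\ni t$ in which the two coordinates of $g$
other than the $t$ coordinate are nonnegative. The $t$ coordinate is
then negative.

In particular $g=v-kg(s)$, where $k>0$ and $v$ is a nonnegative
combination of two vectors $g(v_i)$. The degree hypothesis gives
$v\ne0$. The $s$ coordinate is $-k$ in every triangle containing $s$.
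Hence $T(v_n)$ lies beyond $v_{n-1}v_n$ or beyond $v_nv_{n+1}$.

Let $\varphi_n$ be the linear form with values $0,1,-1$ on
$g(v_n),g(v_{n+1}),g(s)$. List the neighbours of $v_n$ from $v_{n+1}$
onwards, away from $s$, and let $x_0,x_1,\ldots$ be their leading
exponents. Then $\varphi_n(x_1)\ge\varphi_n(x_0)=1$ and
$x_{j+1}=w_{v_n}x_j-x_{j-1}$, so all $\varphi_n(x_j)$ are positive. If
$T(v_n)$ is beyond $v_nv_{n+1}$, it follows that $\varphi_n(g)\ge0$.
But $\varphi_n(g(v_i))\le i-n$ for $i\le n$, so $\varphi_n(g)<0$ for
large $n$. The symmetric statement holds as $n\to-\infty$. Thus there
is an edge $AB=v_nv_{n+1}$ with both $T(A)$ and $T(B)$ beyond it.

Take any edge $AB$ with this property. Let $NAB$ be the first triangle
beyond it, and let $g_N,g_A,g_B$ be the coordinates of $g$. The same
recurrence, applied to the neighbours $A,N,\ldots$ of $B$, shows that
$g_N\ge0$, and that $g_N+g_A>0$ unless $g_N=g_A=0$. Therefore
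$T(N)\ne NAB$, and by symmetry we may assume that $T(N)$ is beyond
$NB$. The neighbours of $N$ beyond $NB$ have negative $A$ coordinate.
So either $g_A<0$, or $g_A=0$ and $g_B\ge0$. The hypothesis excludes
the latter. Hence $T(B)\ne NAB$, and both $T(N)$ and $T(B)$ are beyond
$NB$. In the next triangle the coordinate at the new vertex is $-g_A$,
and $0<-g_A<g_N$. Repeating this step gives an infinite decreasing
sequence of positive integers, a contradiction.
\end{proof}

\section{Depth at a cluster variable}
\label{sec:depth}

We attach to each vertex $t$ with $r=w_t\ge3$ a tropical point that
gives a criterion for membership in $\cA$. Number the neighbours so
that $u_1,u_2$ are the parents and $d_2\le d_1$. Then $d_1\le d_3$. Write
\[
 d_n=X\lambda^{n-2}+Y\lambda^{2-n},\qquad
 Z=XY=\frac{d_1d_3-d_2^2}{r^2-4}=\frac{r^2-C}{r^2-4}\ge1.
\]
The inequalities $d_2\le d_1\le d_3$ say that $0<Y\le X\le\lambda Y$.
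In particular $X\ge d_2/2$. The \emph{depth at $t$} is the tropical
point $\xi_t$ with values $X,\lambda Y,1$ on $u_1,u_2,t$. We have
\begin{equation}\label{eq:smallgaps}
 \xi_t(y_1)=\lambda(X-Y)\ge0,\qquad \xi_t(y_2)=\lambda^2Y-X>0.
\end{equation}
So the depth of an element of $\Theta_t$ is the depth of its corner.
Fix a development of $\xi_t$ with base triangle $W_1$ and apex $t$.
Forward mutation gives
\[
 \xi_t(u_n)=Y\lambda^{3-n}\quad(n\ge2),\qquad
 \xi_t(u_n)=X\lambda^{n-1}\quad(n\le1).
\]
Define the threshold
\begin{equation}\label{eq:gamma}
 \gamma_t=\min\Bigl(\lambda X,\ d_2+\frac{Z\sqrt{r^2-4}}{d_2}\Bigr)-1.
\end{equation}
From $X\le\lambda Y$ we obtain $0<\gamma_t\le X+\lambda Y-1$.

\begin{lemma}\label{lem:gaps}
Consider an edge other than $u_1u_2$ on the same side of $u_1u_2$ as
$t$. Its wall is a nonnegative combination of $y_1,y_2$. Either its gap
is at least $X+\lambda Y$, or it is opposite to $u_2$ with wall $y_1$,
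or it is opposite to $u_1$ with wall $y_2$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:walls}. The edges
$tu_1,tu_3$ have wall $y_1$, and $tu_0,tu_2$ have wall $y_2$. The gap
of $tu_n$ is at least $\lambda^2X-Y$ for $n\ge4$, and at least
$\lambda^3Y-X/\lambda$ for $n\le-1$. The gap of $u_nu_{n+1}$ is
$Z(\lambda^2-1)$ for $n\ne1$. These three numbers are at least
$X+\lambda Y$, because $\lambda>2.6$ and $X\ge1$. Apply
Lemma~\ref{lem:walls}(b) to the edges $u_nu_{n+1}$.
\end{proof}

The next proof uses the realization of mutations by half-turns of the
hyperbolic plane, due to Felikson and Tumarkin \cite{FT}. Related
quadratic equations for $g$-vectors appear in \cite{LL}; see also
\cite{AC} for the geometry of the resulting fans.

\begin{proposition}\label{prop:nonneg}
The function $\xi=\xi_t$ is nonnegative on all vertices. In every
triangle $ABK$,
\begin{equation}\label{eq:compare}
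 \xi(A)\le\lambda(w_K)\xi(B)\le w_K\xi(B).
\end{equation}
\end{proposition}
\begin{proof}
Identify each vertex with its leading exponent. For a triangle $NAB$
with apex $N$, define a symmetric form on $\R^3$ by giving $N,A,B$
square $2$ and setting
\[
 \ip NA=w_B,\qquad\ip NB=w_A,\qquad\ip AB=w_Aw_B-w_N.
\]
Substituting $A'=w_BN-A$ shows that the form does not depend on the
triangle. Its determinant is $2(4-C)\ge0$, and it is indefinite on the
span of $u_2,u_3$. So it has exactly one positive eigenvalue. Adjacent
vertices pair positively, so all vertices lie in one component
$\mathcal C$ of $\{v:\ip vv>0\}$. The pairing is positive on
$\mathcal C$ and nonnegative on its closure.

Call $\R N-\R_{\ge0}A-\R_{\ge0}B$ the \emph{sector} of $NAB$. Suppose
$v=\alpha A'-\beta N-\beta'B$ lies in the sector of $A'NB$ and
$\ip v{A'}\ge0$. Then $\alpha\ge0$, so
\begin{equation}\label{eq:nest}
 v=(\alpha w_B-\beta)N-\alpha A-\beta'B
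 \quad\text{lies in the sector of }NAB.
\end{equation}
Let $\varphi_A$ be the linear form with values $0,1,0$ on $A',N,B$. It
is nonpositive on the sector of $A'NB$. Define $\varphi_B$
symmetrically. Since $\varphi_A+\varphi_B=\ip N\cdot$, the sectors of
the two forward mutations of $NAB$ have no common point in
$\mathcal C$.

The null vectors
\[
 \ell_1=\frac{Y(\lambda u_3-u_2)}{\lambda-\lambda^{-1}},\qquad
 \ell_2=\frac{X(\lambda u_0-u_1)}{\lambda^2-1}
\]
lie in the closure of $\mathcal C$ and in the sector of $W_1$, and they
span $\ker\xi$. Evaluation on $u_2,u_3,t$ and on $u_0,u_1,t$ gives
\begin{equation}\label{eq:null}
 \xi=\ip{\ell_i}\cdot-(Z-1)\varphi_{u_i}\qquad(i=1,2).
\end{equation}
This proves nonnegativity if $Z=1$, so assume that $Z>1$.

Let $T_0=W_1$, and obtain $T_{i+1}$ from $T_i$ by replacing its apex.
Suppose a vertex $F$ has $\xi(F)<0$. Then $F-\xi(F)t$ lies in
$\mathcal C\cap\ker\xi$, so it is a positive combination of
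$\ell_1,\ell_2$. Hence $F$ lies in the sector of $T_0$, and by
\eqref{eq:nest} in the sector of every $T_i$. A sector contains neither
of the two vertices other than the apex, and $F\ne t$. So $F$ is a
vertex of no $T_i$. It is therefore reached by a forward path that
leaves the sequence at some $T_i$. By \eqref{eq:nest}, $F$ lies in the
sector of the first triangle of this path. For $i=0$, \eqref{eq:null}
gives $\xi(F)\ge0$. For $i>0$, the vertex $F$ lies in the sectors of
both forward mutations of $T_i$. Both cases are impossible.

Finally, let $x_n$ be the values of $\xi$ on the neighbours of $K$, in
either order, and put $\nu=\lambda(w_K)$. From
$x_{n-1}+x_{n+1}\le w_Kx_n$ we get
$\nu x_{n+1}-x_n\le\nu(\nu x_n-x_{n-1})$. If one of these differences
were negative, $x_n$ would eventually be negative. This proves
\eqref{eq:compare}.
\end{proof}

\begin{lemma}\label{lem:first}
Suppose the path from the root $ABK$ to $t$ starts by replacing $K$
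with $N$, and $w_A,w_B\ge3$. Put $\xi=\xi_t$, $c=\xi(N)$ and
$\gamma=\xi(A)+\xi(B)-c$. Then $N$ is the apex of $NAB$, and the
following hold, also with $A,B$ interchanged.
\begin{enumerate}
\item[(a)] $\displaystyle
 \frac{w_N}{w_A}c\le\frac c2\Bigl(w_B+\frac{w_N-w_K}{\sqrt{w_A^2-4}}\Bigr)
 \le\xi(A)\le\lambda(w_B)c$.
\item[(b)] $\gamma_t\le\gamma$, and $\gamma_t\le2\xi(B)$ if $w_B\le w_A$.
\item[(c)] Every edge beyond $AB$ has gap at least $\gamma$, and its
later endpoint is its pivot.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep the notation of the preceding proof. By \eqref{eq:null},
$\xi=\ip p\cdot$ for $p=(\ell_1+\ell_2-(Z-1)t)/2$, and
$\ip pp=(1-Z)/2\le0$. By \eqref{eq:nest} and nonnegativity, $p$ lies in
the sector of every $T_i$.

We first prove (a) for any $T_i=NAB$ between $W_1$ and the root whose
apex $N$ is created in $T_i$, replacing a vertex $K$. Write
$p=\alpha N-\beta A-\beta'B$ and $c=\xi(N)$. Put $D=w_N-w_K\ge0$ and
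$\delta_F=\sqrt{w_F^2-4}$. Then $\delta_A^2\delta_B^2-D^2=4(4-C)\ge0$, and
\[
 0\ge2\ip pp=c^2-\beta^2\delta_B^2-2\beta\beta'D-\beta'^2\delta_A^2.
\]
Hence $c\le\beta\delta_B+\beta'\delta_A$, and
\[
 2\xi(A)-w_Bc=\beta\delta_B^2+\beta'D\ge cD/\delta_A.
\]
This is the middle inequality of (a). The first follows from
$\delta_A<w_A$ and $w_Aw_B+D=2w_N$, and the last is \eqref{eq:compare}.
In particular $\xi(A),\xi(B)\ge c$.

If $T_{i+1}$ is not the root, let $A$ be the vertex created in it. Then
$w_A\ge3w_B/2$, so
\[
 \xi(A)/w_A\le cw_B/w_A<cw_A/(2w_B)\le\xi(B)/w_B.
\]
Thus $A$ is the apex of $T_{i+1}$. Induction from $T_0$, where $c=1$,
proves (a) and the assertion about the apex. It also shows that the sum
of $\xi$ over the parents of the apex does not decrease with $i$. Each
such sum is therefore at least $\gamma_t+1$.

Return to the notation of the statement. If $t=N$, then (b) follows
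from $\gamma_t\le X+\lambda Y-1$ and $X\le\lambda Y$, with $X=\lambda Y$
when $d_1=d_2$. Otherwise the next mutation towards $t$ keeps one
vertex $U\in\{A,B\}$ and replaces the other vertex $V$ by $V'$. Since
$w_{V'}\ge2w_N$, inequality (a) in that triangle gives
$\xi(V')\le c/2$. Hence
\[
 \gamma_t\le c+\xi(U),\qquad \xi(V)\ge(w_U-\tfrac12)c\ge2c.
\]
This gives $\gamma_t\le\gamma$ and $\gamma_t\le2\xi(U)$. If
$w_V\le w_U$, it also gives $\gamma_t\le(w_V+1)c\le2\xi(V)$.

For (c), $w_N\ge3w_A/2$ implies $w_N(w_N-1)\ge w_A(2w_A-1)$. By (a),
\[
 (w_N-1)\xi(A)\ge(2w_A-1)c\ge(w_A-1)c+\xi(B).
\]
This says that $\Delta_{NA}\ge\gamma$. Similarly
$\Delta_{NB}\ge\gamma$, and Lemma~\ref{lem:walls}(b) applies.
\end{proof}

\begin{proposition}\label{prop:deep}
Let $\theta\in\Theta_t$ be imaginary. If $\xi_t(\theta)\ge0$, then
$\ord_t\theta\ge0$. If $\xi_t(\theta)\ge\gamma_t$, then $\theta\in\cA$.
\end{proposition}
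\begin{proof}
Let the corner be $(-a_1,-a_2,h_t)$. If its depth is nonnegative, then
\[
 h_t\ge a_1X+a_2\lambda Y\ge\max(a_1d_2,a_2d_1).
\]
The first assertion now follows from Lemma~\ref{lem:theta}(d).

For the second, write $(a_1,a_2)=a'+a''$ in $\Z^2$, and put
\[
 p_-=(X/\lambda)(a_2''-\lambda a_1''),\qquad p_+=Y(a_1'-\lambda a_2').
\]
The pairs $(p_-,p_+)$ form a coset of the lattice generated by $(X,Y)$
and $(X/\lambda,\lambda Y)$. Among the pairs in the closed positive
quadrant, choose one with least sum, and then with least $p_+$. We
claim that $p_-+p_+<\gamma_t+1$.

The lattice vectors
\[
 (X,Y),\qquad(X/\lambda-X,\ \lambda Y-Y),\qquad(\lambda X-X,\ Y/\lambda-Y)
\]
have sums $d_2>0$, $d_1-d_2\ge0$ and $d_3-d_2>0$. Subtracting any of
them must leave the quadrant. Thus $p_-<X$ or $p_+<Y$, and also
$p_+<(\lambda-1)Y$ and $p_-<(\lambda-1)X$. Hence $p_-+p_+<\lambda X$.
Next, $Xp_+-Yp_-$ runs over an arithmetic progression of step
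$L=Z\sqrt{r^2-4}$ on the coset. It therefore takes a value in
$[-YL/d_2,XL/d_2]$. The corresponding line, of direction $(X,Y)$,
enters the quadrant at a point of sum at most $L/d_2$. It contains a
point of the coset in the quadrant with sum less than $L/d_2+d_2$. This
proves the claim.

Since $\lambda$ is irrational,
$\lambda a_1'-a_2'=(\lambda a_1-a_2)+(a_2''-\lambda a_1'')>0$, and then
also $a_1'>\lambda a_2'$. Define $\alpha_2=(0,-1)$, $\alpha_3=(1,0)$
and $\alpha_{n-1}+\alpha_{n+1}=r\alpha_n$ for $n\in\Z$. The two
inequalities say that $a'$ is an $\N$-combination of two consecutive
$\alpha_n$. The form $p_+$ takes the value $Y\lambda^{3-n}$ on
$\alpha_n$, and $p_+<\lambda^2Y$. So only indices $n\ge2$ occur, and
for these $\alpha_n$ is the denominator vector of $u_n$. In the same
way, $p_-<\lambda X$ shows that $a''$ is a sum of denominator vectors
of vertices $u_n$ with $n\le1$.

We obtain a product of neighbours of $t$ with denominator vector
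$(a_1,a_2)$ and depth $p_-+p_+$. The difference
$k=\xi_t(\theta)-p_--p_+$ is an integer greater than $-1$. Multiplying
by $t^k$ gives a product $Q\in\cA$ with the same corner as $\theta$. By
Lemma~\ref{lem:theta}, $Q$ is an associate of $\theta$ plus an
$R_+$-combination of elements of $\Theta_t$ with smaller $a_1+a_2$. By
positivity these have $\ord_t\ge0$ and depth at least $\gamma_t$. The
real ones are cluster monomials, and the imaginary ones lie in $\cA$ by
induction on $a_1+a_2$.
\end{proof}

\section{Expanding a product of cluster variables}
\label{sec:expansion}

We now expand a product $P$ of cluster variables, taken in any order,
in local elements. By Proposition~\ref{prop:local} and
Lemma~\ref{lem:theta}(a), every $\Theta_t$-expansion of $P$ has
coefficients in $R_+$.

\begin{lemma}\label{lem:affine}
Every imaginary term $\theta$ in the $\Theta_t$-expansion of $P$ is
local at $t$. If $w_t=2$, it lies in $\cA$.
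\end{lemma}
\begin{proof}
If $w_t\ge3$, then $\xi_t(\theta)\ge\xi_t(P)\ge0$, and
Proposition~\ref{prop:deep} applies.

Let $w_t=2$. All neighbours of $t$ have the same degree $e$, and all
vertices other than $t$ have degree at least $e$. By
Proposition~\ref{prop:local}, $P$ has at least two factors other than
$t$, so $\deg\theta\ge2e$. An imaginary element of degree at least $2e$
has denominator vector $(k,k)$ and the same corner as $u_0u_{k+2}t^j$
for some $j\ge0$. As at the end of the preceding proof, it has
$\ord_t\ge0$, and it lies in $\cA$ by induction on $k$.
\end{proof}

\begin{proposition}\label{prop:expansion}
There is a finite expansion $P=\sum_\theta c_\theta(P)\theta$ in local
elements, with $c_\theta(P)\in R_+$.
\end{proposition}
\begin{proof}
If $c_\theta(P)\ne0$, then $P-c_\theta(P)\theta$ is positive in some
seed. Thus $\xi(\theta)\ge\xi(P)$ for every tropical point $\xi$. In a
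fixed seed, the support of $\theta$ therefore lies in the convex hull
of the support of $P$. By Lemma~\ref{lem:distinct}, and because each
$\Theta_t$-expansion is finite, only finitely many $\theta$ occur. By
Lemma~\ref{lem:affine}, Proposition~\ref{prop:local} and
\eqref{eq:dual}, the difference $P-\sum c_\theta(P)\theta$ satisfies
the hypotheses of Lemma~\ref{lem:vanish}.
\end{proof}

The local elements in this expansion are the \emph{constituents} of
$P$. We always count $\theta$ with multiplicity $c_\theta(P)$ evaluated
at $q^{1/2}=1$. A constituent is \emph{shallow at $t$} if $w_t\ge3$, it
is imaginary at $t$, and its depth at $t$ is less than $\gamma_t$. In
that case $\xi_t(P)<\gamma_t$, so every factor of $P$ has depth less
than $\gamma_t$. By Proposition~\ref{prop:deep} and
Lemma~\ref{lem:affine}, every constituent outside $\cA$ is shallow.

\begin{lemma}\label{lem:count}
Suppose a vertex $z$ occurs exactly $j$ times in $P$ and
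$\ord_zP\le0$. Then at most $2^j$ constituents satisfy
$\ord_z\theta=\ord_zP$. The condition $\ord_zP\le0$ is automatic for
$j=0$.
\end{lemma}
\begin{proof}
In a seed containing $z$, let $b(f)$ be the sum of the specialized
coefficients of the part of $f$ of least degree in $z$. It is
multiplicative. It equals $1$ on the neighbours of $z$, and $2$ on each
vertex that replaces $z$. In all later exchanges the two monomials have
different orders in $z$. Hence $b(F)=2^{-\ord_zF}$ for all vertices
$F\ne z$, and $b(P)=2^{k+j}$ with $k=-\ord_zP$. If $\ord_z\theta=-k$,
the lowest part of $\theta$ is its part of degree $k$ in $z'$. So
$b(\theta)\ge2^k$.
\end{proof}

\section{Support separation near the root}
\label{sec:root}

We show that shallow constituents are extremal with respect to one
fixed vertex. In this section the root does not have degrees $(2,2,2)$.
Let $s$ be a root vertex of least degree $\sigma$, and put
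$\mu=\lambda(\sigma)$. Let $v_n$ be its neighbours, with degrees $e_n$
and with $v_0,v_1$ in the root. Let $F_n$ replace $s$ in the triangle
$sv_nv_{n+1}$, and let $\cV_n$ be the set of vertices beyond
$v_nv_{n+1}$. For a tropical point $\xi$ write $S=\xi(s)$ and
$x_n=\xi(v_n)$. Then
\begin{equation}\label{eq:fan}
 x_{n-1}+x_{n+1}=\min(\sigma x_n,e_nS),\qquad
 S+\xi(F_n)=\min(e_nx_{n+1},e_{n+1}x_n).
\end{equation}

\begin{lemma}\label{lem:growth}
Let $\sigma\ge3$ and $\xi=\xi_t$ for some $t$. If
$\xi(F_n)\ge\frac32\min(x_n,x_{n+1})$, then $\xi\ge\xi(F_n)$ on
$\cV_n$. The hypothesis holds if $\xi(F_n)\ge S$.
\end{lemma}
\begin{proof}
The last assertion follows from \eqref{eq:fan}. We show inductively
that each $N\in\cV_n$ with parents $A,B$ satisfies
\[
 \xi(A)\le(w_B-1)\xi(N),\qquad\xi(B)\le(w_A-1)\xi(N).
\]
For $N=F_n$ this holds because
$\max(x_n,x_{n+1})\le\sigma\min(x_n,x_{n+1})$.

Let $N$ have replaced $K$. Since $w_K\le\max(w_A,w_B)$ and all degrees
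are at least $3$, we have $w_N\ge w_A+w_K$. By \eqref{eq:compare},
$w_N\xi(B)\ge\xi(N)+\xi(A)$. By the induction hypothesis,
$w_B\xi(N)\ge\xi(N)+\xi(A)$. So the vertex $A'$ replacing $A$ has
$\xi(A')\ge\xi(N)$. This also gives the two inequalities for $A'$.
\end{proof}

Fix $t\ne s$. Call an edge \emph{safe} if it is opposite to $s$, or if
its gap for $\xi_t$ is at least $\gamma_t$ and its pivot is the
endpoint with smaller ratio $\ord_s/w$. That endpoint is $v_n$ for the
edge $sv_n$, and is the later endpoint for an edge beyond $v_nv_{n+1}$.

\begin{proposition}\label{prop:safe}
Let $t\ne s$ and $\xi=\xi_t$.
\begin{enumerate}
\item[(a)] $2S\ge\gamma_t$.
\item[(b)] If $\xi(F)<\gamma_t$, every edge crossed from the base
triangle of $t$ to $F$ is safe.
\item[(c)] Let $\sigma\ge3$. After possibly reversing the numbering by
$n\mapsto1-n$, we have $\xi\ge\gamma_t$ on $\cV_n$ for all $n\le-1$.
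\end{enumerate}
\end{proposition}
\begin{proof}
First let $\sigma=2$, so that all $e_n=e\ge3$. By \eqref{eq:compare},
all $x_n$ have the same value $x$. If $t=v_n$, then $x=1$, $S=\lambda$
and $eS-2x=\lambda^2-1\ge\gamma_t$. If $t\in\cV_n$, we may take
$sv_nv_{n+1}$ as the root without changing $\xi_t$.
Lemma~\ref{lem:first} then gives $S\ge(e-1)x\ge2x\ge\gamma_t$, and
again $eS-2x\ge\gamma_t$. In both cases (a) holds and all edges $sv_n$
are safe. By \eqref{eq:walls} and Lemma~\ref{lem:walls}(b), all edges
are safe.

Now let $\sigma\ge3$. After reversing the numbering if necessary, one
of three cases holds. In each we choose $\gamma\ge\gamma_t$, prove (a),
and prove (b) for the vertices that are not beyond $sv_0$.

\smallskip
\emph{Case 1: $t=v_1$.}
Here $u_1=v_0$ and $u_2=s$, so $x_1=1$, $x_0=X\ge\sigma/2$ and
$S=\lambda Y\ge X$. Put $\gamma=X+\lambda Y-1<2S$. We have
\[
 \xi(y_2)-\gamma\ge(\lambda-3)X+1>0.
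\]
Indeed, $\lambda>3$ unless $e_1=\sigma=3$, and then
$X\le3\lambda/(\lambda+1)<2.2$. By Lemma~\ref{lem:gaps}, all edges on
the root side of $sv_0$ are safe.

\smallskip
\emph{Case 2: $t$ is beyond $sv_1$.}
Put $c=x_2$ and $\gamma=x_1+S-c$. Lemma~\ref{lem:first} gives (a), the
safety of all edges beyond $sv_1$, and
\[
 \sigma c/2\le x_1\le\sigma c,\qquad
 e_1c/2\le e_2c/\sigma\le S\le e_1c.
\]
If $\min(e_0,e_1)=3$, then $\sigma=3$, and Lemma~\ref{lem:first}(a)
gives sharper bounds in the three possible cases:
\begin{equation}\label{eq:small}
 \begin{array}{ll}
 (e_0,e_1)=(3,3):&2.17c\le x_1,S\le2.62c,\\
 (e_0,e_1)=(4,3):&5c/3\le x_1,S\le3c,\\
 (e_0,e_1)=(3,4):&x_1\le2.62c,\quad S\ge3.34c.
 \end{array}
\end{equation}
We claim that
\begin{equation}\label{eq:casetwo}
 e_0S-x_1\ge\gamma,\qquad x_0\le(\sigma-1)\gamma.
\end{equation}
The first inequality says that $(e_0-1)S+c\ge2x_1$. Suppose $e_1\ge4$.
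The product $(e_0-1)e_2=(e_0-1)(\sigma e_1-e_0)$ increases with $e_0$
on $[\sigma,\sigma e_1/2]$. Hence
\[
 (e_0-1)S\ge(\sigma-1)(e_1-1)c\ge(2\sigma-1)c,
\]
which gives the first inequality. The second follows from $S\ge2c$ and
$x_0\le\sigma x_1-c$. If $e_1=3$, the first follows from
\eqref{eq:small} and the second from $x_0=3\min(x_1,S)-c$.

\emph{Case 2a: $e_1S-\sigma x_1\ge\gamma$.}
The edge $sv_1$ is safe, $v_1$ is the apex of the root, and
$x_0=\sigma x_1-c\ge2x_1$. By \eqref{eq:walls},
$\Delta_{v_1v_0}=\Delta_{v_2v_1}\ge\gamma$. So all edges beyond
$v_0v_1$ are safe by Lemma~\ref{lem:walls}(b).

\emph{Case 2b: $e_1S-\sigma x_1<\gamma$.}
Equivalently,
\begin{equation}\label{eq:twob}
 (e_1-1)S<(\sigma+1)x_1-c.
\end{equation}
Then $S\le(\sigma-1)x_1$. Also $(e_1-1)S\ge\sigma c\ge x_1$, so
$x_0\ge\gamma$ by \eqref{eq:fan}. We claim that $(e_0-1)x_1+c\ge2S$. If
$e_0,e_1\ge4$, this follows from \eqref{eq:twob}, because
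$(e_0-1)(e_1-1)\ge2\sigma+1$ and $(e_1+1)c\ge x_1$. It holds in the
first two lines of \eqref{eq:small}, and the third line contradicts
\eqref{eq:twob}. Thus $\xi(F_0)\ge\gamma\ge S$. By
Lemma~\ref{lem:growth}, $\xi\ge\gamma$ on $\cV_0$.

\smallskip
\emph{Case 3: $t\in\cV_0$, and $v_1$ is the pivot of $v_0v_1$.}
Put $c=\xi(F_0)$ and $\gamma=x_0+x_1-c$. By Lemma~\ref{lem:first}, all
edges beyond $v_0v_1$ are safe, and
\[
 (e_0-1)c\le x_1\le e_0c,\qquad(e_1-1)c\le x_0\le e_1c.
\]
Since $\Delta_{v_1s}=\Delta_{F_0v_1}\ge\gamma$, the edge $sv_1$ and all
edges beyond it are safe by Lemma~\ref{lem:walls}(b). We have
$x_0\ge x_1$: use the choice of pivot if $e_0\ge e_1$, and the
displayed bounds otherwise. Hence $2x_0\ge\gamma$. Finally,
$e_1\le\lfloor e_0^2/2\rfloor\le(e_0-1)^2$ gives $(e_0-1)x_1\ge x_0$.
Thus $S=e_0x_1-c\ge\gamma\ge x_0$.

\smallskip
\emph{The vertices beyond $sv_0$.}
In all cases $x_0\ge x_1$. In Cases 1 and 3 we also have $S\ge x_0$. By
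\eqref{eq:fan} and \eqref{eq:casetwo}, either
\begin{equation}\label{eq:dichotomy}
 x_{-1}=\sigma x_0-x_1\ge2x_0,\qquad\text{or Case 2 holds and }
 x_{-1}\ge\gamma.
\end{equation}
In both situations $x_0\le(\sigma-1)x_{-1}$. Note also that
$e_{-1}\ge\sigma e_0/2$, so the integer $e_{-1}$ is at least
$e_0+\sigma-1$.

We first show that $e_nS\ge x_n+x_{n+1}$ for $n\le-1$. If
$e_{n+1}\ge e_{n+2}$, then $e_n\ge e_{n+1}+e_{n+2}$, and
\eqref{eq:compare} suffices. Otherwise $n=-1$ and $e_1>e_0$. Then
$S\ge x_1$; in Case 2 this follows from $e_2\ge\sigma^2$. Hence
\[
 x_0+x_{-1}\le\sigma x_1+e_0S-x_1\le e_{-1}S.
\]
Now \eqref{eq:fan} gives $x_{-1}\le x_{-2}\le\cdots$ by induction.

Next we prove that $\xi\ge\gamma$ on $\cV_n$ for $n\le-1$. In Case 3,
\eqref{eq:fan} and $S\le e_0x_1$ give
$\xi(F_n)\ge2x_{n+1}\ge\gamma$, and Lemma~\ref{lem:growth} applies. In
the other cases $\gamma\ge S$, so it suffices to show that
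\[
 e_{-1}x_0\ge S+\gamma,\qquad e_0x_{-1}\ge S+\gamma.
\]
In Case 2b this is clear from $x_0,x_{-1}\ge\gamma$. In Cases 1 and 2a
we have $x_0\ge\frac32x_1$ and $\gamma\le S+x_0-x_1$. Therefore
\[
 \tfrac32e_0x_0\ge2e_0x_1+x_0-x_1\ge S+\gamma.
\]
This gives the first inequality, and the second by
\eqref{eq:dichotomy}. We have proved (c).

Finally, suppose $x_{n-1}<\gamma$ for some $n\le0$. We must show that
$sv_n$ is safe. We have $x_{-1}<\gamma$, so Case 1 or 2a holds and
$\sigma x_0-x_1<\gamma\le S+x_0-x_1$. Hence $2x_0<S$ and
$2\gamma<3S-2x_1$. It follows that $e_nS>2\gamma+x_{n+1}$. This is
immediate for $n=0$; for $n\le-1$ use $e_n\ge9/2$ and
$x_{n+1}<\gamma$. By \eqref{eq:fan},
$\min(\sigma x_n,e_nS)<\gamma+x_{n+1}$. Therefore
$e_nS-\sigma x_n>\gamma$, as required.
\end{proof}

\begin{corollary}\label{cor:extremal}
If a constituent $\theta$ of $P$ is shallow at $t\ne s$, then
$\ord_s\theta=\ord_sP$. Moreover, $s$ occurs at most once in $P$, and
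$P$ has a factor in some $\cV_n$.
\end{corollary}
\begin{proof}
The corner $h$ of $\theta$ is a sum of exponents $h_F$ of the factors
$F$ of $P$. All have nonnegative depth, so all have depth less than
$\gamma_t$. Thus every edge crossed on the way to $F$ is safe. At a
safe edge the pivot minimizes $\ord_s/w$, so $\ord_s(g(F))=\ord_sF$. By
Lemma~\ref{lem:walls}(a), $h_F-g(F)$ is a sum of walls with gap less
than $\gamma_t$. These belong to edges opposite to $s$, so $\ord_s$
vanishes on them. Hence
$\ord_sP\le\ord_s\theta\le\ord_s(h)=\ord_sP$.

The second assertion follows from Proposition~\ref{prop:safe}(a). If
all factors were $s$ or neighbours of $s$, all constituents would be
local at $s$.
\end{proof}

\begin{lemma}\label{lem:ats}
If $P$ has a constituent $\theta$ that is shallow at $s$, then $\theta$
is its only shallow constituent and has multiplicity one.
\end{lemma}
\begin{proof}
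Here $\sigma\ge3$. First use the notation and the development of
Section~\ref{sec:depth} at the vertex $s$. Since
$d_2\ge\sigma>\lambda$, we have
$\xi_s(F_0)=d_2X-1\ge\max(\gamma_s,1)$. By Lemma~\ref{lem:growth}, $P$
has no factor in $\cV_0$.

By Lemmas~\ref{lem:walls}(a) and~\ref{lem:gaps}, $g(P)$ has the least
$u_1$ and $u_2$ exponents of $P$, and the corner of $\theta$ is
$g(P)+iy_1+jy_2$ with $i,j\in\N$. We use \eqref{eq:smallgaps}. If
$i,j\ge1$, its depth is at least $(\lambda-1)(X+\lambda Y)$. If $i\ge1$
and $j=0$, then $\theta$ and the constituent with leading exponent
$g(P)$ are distinct, and both attain $\ord_{u_2}P$. By
Lemma~\ref{lem:count}, $u_2$ is a factor of $P$, so the depth is at
least $\lambda Y+\xi_s(y_1)=\lambda X$. If $i=0$ and $j\ge1$, the depth
is likewise at least $X+\xi_s(y_2)=\lambda^2Y$. All three bounds exceed
$\gamma_s$. So the corner is $g(P)$, whose coefficient specializes to
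$1$. Thus exactly one constituent is shallow at $s$.

Suppose another constituent is shallow at $t\ne s$. Number the $v_n$ as
in the proof of Proposition~\ref{prop:safe}. Then $P$ has no factor in
$\cV_n$ for $n\le0$. By Corollary~\ref{cor:extremal}, it has a factor
$F\in\cV_n$ with $n\ge1$.

Still in the development at $s$, let $\psi(f)$ be the $v_0$ coordinate
of $g(f)$ minus $\mu$ times its $v_1$ coordinate. Since $\theta$ is
imaginary, $\psi(P)>0$. We have $\psi(s)=0$ and
\[
 \psi(v_{-i})=\mu^i\ \ (i\ge0),\qquad
 \psi(v_k)=-\mu^{2-k},\quad\psi(F_k)=-e_k\mu^{1-k}\ \ (k\ge1).
\]
If a linear form is nonnegative on a triangle and largest at the apex,
its value at the apex cannot decrease along a forward path. Hence
$\psi\le\psi(F_k)$ on $\cV_k$ for $k\ge1$. Let $H$ be the sum of
$\mu^i$ over the factors $v_{-i}$, $i\ge0$, of $P$. We obtain
\begin{equation}\label{eq:H}
 H>e_n\mu^{1-n}\ge e_1/2.
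\end{equation}
For the last inequality, write $e_k=\alpha\mu^{k-1}+\beta\mu^{1-k}$,
where $\alpha\ge\beta>0$ because $e_2\ge e_0$.

We now put $\xi=\xi_t$ and show that $\xi(P)\ge\gamma_t$, which is a
contradiction. We follow the cases in the proof of
Proposition~\ref{prop:safe}. In Case 2b, all $x_{-i}\ge\gamma$. In
Case 3, $x_{-i}\ge\gamma$ for $i\ge1$ and $2x_0\ge\gamma$, while $H>1$.
So these two cases are settled.

In Cases 1 and 2a, the edges crossed on the way to a factor $v_{-i}$
are safe. So $x_{k-1}+x_{k+1}=\sigma x_k$ in that range. Together with
$x_0\le\mu x_1$, this gives
\[
 x_{-i}\ge\kappa\mu^i,\qquad\kappa=\frac{\mu x_0-x_1}{\mu-\mu^{-1}}.
\]
Thus $\xi(P)\ge\kappa H+\xi(F)$. In Case 2a we have $x_0=\sigma x_1-c$
and $c\le2x_1/\sigma$, so $\kappa\ge\mu^2x_1/\sigma$. Since $\mu^2>6$,
\[
 \kappa H>3e_1x_1/\sigma\ge x_1+e_1c\ge\gamma.
\]

In Case 1, let $r=e_1$ and let $X,Z$ now refer to $t$. From
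$x_0=X\ge\sigma/2$ and $x_1=1$ we get $\kappa\ge\mu/2$. Also
$Z=X(\sigma-X)\le\sigma^2/4$. If $n=1$, then $H>r$, and
\[
 \kappa H>\mu r/2\ge\sigma-1+\tfrac\sigma4\sqrt{r^2-4}\ge\gamma_t.
\]
The middle inequality is checked directly for $r=\sigma=3$. Otherwise
it follows from $(\mu/2-\sigma/4)r\ge\sigma-1$, using $r\ge\max(\sigma,4)$.

Let $n\ge2$, and use the development at $t$. The form $-\varphi_{u_1}$
of \eqref{eq:null} vanishes on $s$ and $v_2$, equals $1$ on $v_3$, and
increases along $v_3,v_4,\ldots$. By the observation on linear forms
above, it is at least $e_2$ on $\cV_n$. Hence
\[
 \xi(F)\ge e_2(Z-1)\ge(r+r/\sigma)(Z-1).
\]
Moreover, since $X\le\mu$ and $\sigma^2-4\ge\mu$,
\[
 2(Z-1)=2(\mu-X)(X-\mu^{-1})\ge(\mu-X)(\mu-\mu^{-1})\ge\mu-\kappa.
\]
With \eqref{eq:H} and $(\mu/2-1/\sigma)r\ge\sigma-1$, we conclude that
\[
 \xi(P)\ge\frac{\mu r}2+\frac{(Z-1)r}\sigma
 \ge\sigma-1+\frac{Zr}\sigma\ge\gamma_t.\qedhere
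\]
\end{proof}

\section{Isolating the constituents}
\label{sec:proof}

We combine the expansion with the support separation to show that every
constituent lies in $\cA$, and deduce Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:member}
Every constituent of a product $P$ of cluster variables lies in $\cA$.
\end{proposition}
\begin{proof}
For degrees $(2,2,2)$ this is Lemma~\ref{lem:affine}. Otherwise use the
notation of Section~\ref{sec:root}, and suppose the assertion fails for
$P$. A coefficient of multiplicity one is a unit of $R$, and $P\in\cA$.
So at least two constituents $\theta,\theta'$, counted with
multiplicity, lie outside $\cA$. Both are shallow. By
Lemma~\ref{lem:ats}, neither is shallow at $s$. By
Corollary~\ref{cor:extremal}, both attain $\ord_sP$.
Lemma~\ref{lem:count} then shows that $s$ is a factor of $P$. This
proves the proposition for all products in which $s$ does not occur.

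If the three root degrees are equal, any root vertex can serve as $s$,
so all three are factors of $P$. Then $\xi_t(P)\ge\gamma_t$ for every
$t$, by $\gamma_t\le X+\lambda Y-1$ and Lemma~\ref{lem:first}(b). No
constituent is shallow, a contradiction.

In the remaining case, every edge $v_nv_{n+1}$ has an endpoint of
degree greater than $\sigma$. By Corollary~\ref{cor:extremal}, $s$
occurs exactly once, and $P$ has a factor $F\in\cV_n$ for some $n$. In
particular $\ord_sP\le0$. By Lemma~\ref{lem:count}, only $\theta$ and
$\theta'$ attain $\ord_sP$.

Write $\{v_n,v_{n+1}\}=\{U,V\}$ with $w_V>\sigma$, and choose a
development of $\ord_s$ in which $U$ is the pivot of $UV$. Let $\Gamma$
be the monoid generated by the $g(G)$ for vertices $G\ne s$. For
$N\in\cV_n$ with parents $A,B$, put
\[
 D_N=g(N)+g(s)-g(A)-g(B).
\]
We claim that $D_N\in\Gamma$. First,
\[
 D_{F_n}=(w_V-1-\sigma)g(U)+\bigl(\sigma g(U)-g(V)\bigr),
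\]
and the last bracket is the leading exponent of a neighbour of $s$.
Next, if $A'$ replaces $A$ in $NAB$, then $D_{A'}=D_N+(w_B-2)g(N)$.
This proves the claim.

Thus $g(F)+g(s)\in\Gamma$, and $g(P)=g(Q)$ for a product $Q$ in which
$s$ does not occur. One of $\theta,\theta'$ has leading exponent
$g(P)$. By Lemma~\ref{lem:distinct}, it is an associate of a
constituent of $Q$. It therefore lies in $\cA$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:flat}]
The mutation-acyclic case was treated in Section~\ref{sec:prelim}.
Otherwise, let $\mathcal B$ be the set of local elements that lie in
$\cA$. It contains the cluster monomials and is linearly independent by
\eqref{eq:dual}. It is stable under frozen monomials up to powers of
$q^{1/2}$, so it spans $\cA$ by Propositions~\ref{prop:expansion}
and~\ref{prop:member}.

Let $\theta,\theta',\theta''\in\mathcal B$, with $\theta$ local at $t$.
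By \eqref{eq:dual}, the coefficient of $\theta$ in $\theta'\theta''$ is
its coefficient in the $\Theta_t$-expansion. Both factors are
$R_+$-combinations of $\Theta_t$ by Proposition~\ref{prop:local}. So
this coefficient lies in $R_+$ by Lemma~\ref{lem:theta}(a).

In the quantum case, the natural map from $\cA/(q^{1/2}-1)\cA$ to the
classical cluster algebra is surjective. The functionals $c_\theta$
commute with setting $q^{1/2}=1$. By \eqref{eq:dual}, the images of the
elements of $\mathcal B$ are therefore linearly independent, and the
map is injective.
\end{proof}

\end{document}
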